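\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notations}[theorem]{Notations}

\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Specm}{\operatorname{Specm}}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\Sk}{\mathcal{S}_{\omega}}
\newcommand{\Skr}{\overline{\mathcal{S}}_{\omega}}
\newcommand{\CF}{\mathcal{Z}_{\omega}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
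\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bv}{\mathbf{v}}

\newcommand{\skein}[1]{\,\begin{tikzpicture}[baseline=-0.5ex,scale=0.5]
  \fill[gray!30] (-.7,-.7) rectangle (.7,.7); #1 \end{tikzpicture}\,}
\newcommand{\wall}[2]{\draw[->] (.7,-.7)--(.7,.8);
  \node at (1.05,.3) {\scriptsize$#1$}; \node at (1.05,-.3) {\scriptsize$#2$};}
\newcommand{\returning}[2]{\skein{\draw[thick] (.7,.3)--(.2,.3) arc (90:270:.3)--(.7,-.3); \wall{#1}{#2}}}
\newcommand{\strands}[2]{\skein{\draw[thick] (-.7,.3)--(.7,.3) (-.7,-.3)--(.7,-.3); \wall{#1}{#2}}}

\begin{document}

\title{A short proof of unicity for representations of reduced stated skein algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Korinman showed that, at roots of unity of odd order, stated skein algebras and their reduced quotients are affine almost-Azumaya, and that the reduced algebra has the same PI-degree as the balanced Chekhov--Fock algebra. We give a short proof, valid at every root of unity. It uses neither the Chebyshev morphism nor the computation of a center: central elements are obtained by erasing the non-central monomials of a quantum trace.
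\end{abstract}

\maketitle

\section{Introduction}

\paragraph{\textbf{Skein algebras at roots of unity}}
A \emph{punctured surface} $\bS=(\Sigma,\cP)$ consists of a compact oriented surface $\Sigma$ and a finite set $\cP\subset\Sigma$ of punctures, at least one on each boundary circle. The \emph{stated skein algebra} $\Sk(\bS)$ of Bonahon--Wong and L\^e \cite{BW11,Le18} depends on a parameter $\omega\in\CC^*$, and is the usual Kauffman bracket skein algebra when $\partial\Sigma=\emptyset$. A triangulation $\Delta$ provides a quantum torus $\CF(\bS,\Delta)$, the \emph{balanced Chekhov--Fock algebra}, and a morphism
$$\Tr_\omega^\Delta:\Sk(\bS)\longrightarrow\CF(\bS,\Delta),$$
the \emph{quantum trace}. Its image is the \emph{reduced stated skein algebra} $\Skr(\bS)$ of Costantino and L\^e \cite{CL22}. The restrictions to $\Skr(\bS)$ of the simple $\CF(\bS,\Delta)$-modules are called \emph{quantum Teichm\"uller representations}. When $\omega$ is a root of unity, one compares them with the simple $\Skr(\bS)$-modules by means of the following notion.

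A complex algebra $\cA$ is \emph{affine almost-Azumaya} if it is prime, finitely generated as an algebra, and finitely generated as a module over its center $\cZ$. Its \emph{PI-degree} is the square root of the dimension of $\cA\otimes_{\cZ}Q(\cZ)$ over the fraction field $Q(\cZ)$.

\begin{theorem}[Frohman, Kania-Bartoszynska, L\^e \cite{FKL19}]\label{thm_FKL}
Let $\cA$ be affine almost-Azumaya, with center $\cZ$ and PI-degree $d$. There is a dense Zariski open subset of $\Specm(\cZ)$ each point of which is the central character of exactly one simple $\cA$-module, up to isomorphism. This module has dimension $d$.
\end{theorem}

The same authors proved that skein algebras of surfaces without boundary are affine almost-Azumaya at roots of unity, and computed their PI-degrees \cite{FKL19,FKL21}.

\vspace{2mm}
\paragraph{\textbf{Main results}}
We give a short proof of the two statements below. For roots of unity of odd order $N>1$, they are Theorem 1.2 and Corollary 1.3 of Korinman's paper \cite{Kor21}.

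\begin{theorem}\label{thm_main}
Let $\omega$ be a root of unity and $\bS$ a punctured surface.
\begin{enumerate}
\item The algebras $\Sk(\bS)$ and $\Skr(\bS)$ are affine almost-Azumaya.
\item For every triangulation $\Delta$ of $\bS$, the algebras $\Skr(\bS)$ and $\CF(\bS,\Delta)$ have the same PI-degree.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor_main}
Let $\cZ$ and $\cZ^0$ be the centers of $\CF(\bS,\Delta)$ and $\Skr(\bS)$. There are dense Zariski open subsets $\mathcal V\subset\Specm(\cZ)$ and $\mathcal U\subset\Specm(\cZ^0)$ such that:
\begin{enumerate}
\item a simple $\CF(\bS,\Delta)$-module with central character in $\mathcal V$ remains simple over $\Skr(\bS)$;
\item a simple $\Skr(\bS)$-module with central character in $\mathcal U$ is a quantum Teichm\"uller representation.
\end{enumerate}
\end{corollary}

The proof in \cite{Kor21} has two hard parts. Finiteness over the center rests on the Chebyshev morphism, hence on the miraculous cancellations of \cite{BW16} and their stated version \cite{KQ19} (see also \cite{BL22}). The PI-degree is deduced from a complete description of the center of $\Skr(\bS)$, which requires a valuation separating the basis elements of the reduced algebra. L\^e and Yu \cite{LY22} later embedded $\Sk(\bS)$ itself in quantum tori. This gives finite generation quickly, and it led to the center and the PI-degree of $\Sk(\bS)$ at all roots of unity \cite{Yu23}; see \cite{KW24,KMW25,HW26} for related algebras. However, the proofs of finiteness over the center that we know for general surfaces still take their central elements from the Chebyshev morphism.

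We avoid both hard parts. Let $\cA$ be a subalgebra of a quantum torus, and let $\pi$ be the linear map which erases the non-central monomials of an element of the torus. We show that
\begin{center}
\emph{if the leading exponents of $\cA$ form a well-ordered full cone, then $\pi(\cA)\subset\cA$}
\end{center}
(see Definition \ref{def_cone} for the terminology). If $N$ is the order of $\omega$, the central elements $\pi(x^N)$ then replace the Chebyshev polynomials. The equality of PI-degrees only involves diagrams all of whose states are $+$. For triangulated surfaces, we quote from skein theory only L\^e's basis and the construction and kernel of the quantum trace (Theorems \ref{thm_basis} and \ref{thm_trace}). These hold for every $\omega\in\CC^*$ and are also the starting point of \cite{Kor21}. Theorem \ref{thm_FKL} is needed only for the corollary.

The ingredients have the following origins. The embedding of Section \ref{sec_valuation} and its leading terms are due to L\^e and Yu \cite[Section 6]{LY22}; we include a full proof. The independence argument of Lemma \ref{lemma_span} is used in \cite{FKL21,Kor21} to bound a rank from below. Lemma \ref{lemma_ideal} is a classical consequence of Razmyslov's trace identity \cite{Raz74}. Lemma \ref{lemma_stable} is a variant of the filtration argument for maximal orders \cite[Section 6]{DP93}, which Paprocki and L\^e applied to skein algebras already known to be finite over their centers \cite{Pap19}. Closest in spirit is the work of Huang, L\^e and Yakimov \cite{HLY21}, who prove stability under the trace for monomial algebras and for intersections of quantum tori. Our contribution is to notice that these arguments produce the central elements that Theorem \ref{thm_main} requires, with no prior knowledge of the center. We do not recover the explicit generators of the centers found in \cite{Kor21,Yu23}.

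\vspace{2mm}
\paragraph{\textbf{Plan of the paper}}
Section \ref{sec_prelim} fixes notations and states the results we quote. Section \ref{sec_valuation} computes leading terms of quantum traces. Finiteness over the center is proved in Section \ref{sec_finite}. In Section \ref{sec_rank} we compare the PI-degrees and conclude.

\section{Skein algebras, quantum tori and the quantum trace}\label{sec_prelim}

\subsection{Stated skein algebras}

The components of $\partial\Sigma\setminus\cP$ are the \emph{boundary arcs}; they inherit an orientation from $\Sigma$. We consider framed tangles in $(\Sigma\setminus\cP)\times(0,1)$ whose endpoints lie over the boundary arcs, with vertical framing, and have distinct heights over any given boundary arc. Such a tangle is described by a diagram $D$ and a \emph{height order} on $D\cap b$ for each boundary arc $b$. A \emph{state} is a map $s:\partial D\to\{-,+\}$. We identify $\pm$ with $\pm1$ and put $A=\omega^{-2}$.

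\begin{definition}[\cite{Le18,CL22}]
The algebra $\Sk(\bS)$ is spanned over $\CC$ by the isotopy classes $[D,s]$ of stated tangles, with product given by stacking, modulo the relations
\begin{gather}
\skein{\draw[thick] (-.5,-.6)--(.5,.6) (.5,-.6)--(.13,-.16) (-.13,.16)--(-.5,.6);}
=A\skein{\draw[thick] (-.5,-.6)..controls(-.1,0)..(-.5,.6) (.5,-.6)..controls(.1,0)..(.5,.6);}
+A^{-1}\skein{\draw[thick] (-.5,-.6)..controls(0,-.1)..(.5,-.6) (-.5,.6)..controls(0,.1)..(.5,.6);},
\qquad
\skein{\draw[thick] (0,0) circle (.4);}=-(A^2+A^{-2})\skein{},\label{eq_kauffman}\\
\returning{+}{+}=\returning{-}{-}=0,\quad
\returning{+}{-}=\omega\skein{\draw (.7,-.7)--(.7,.7);},\quad
\omega^{-1}\strands{-}{+}-\omega^{-5}\strands{+}{-}
=\skein{\draw (.7,-.7)--(.7,.7); \draw[thick] (-.7,-.3)--(-.2,-.3) arc (-90:90:.3)--(-.7,.3);}.\label{eq_boundary}
\end{gather}
Heights increase along the arrows. A \emph{corner arc} is an arc cutting off a half-disc around one boundary puncture. A stated corner arc is \emph{bad} if, when run counterclockwise around its puncture, it goes from the state $-$ to the state $+$. The algebra $\Skr(\bS)$ is $\Sk(\bS)$ modulo the two-sided ideal that the bad arcs generate.
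\end{definition}

A diagram is \emph{simple} if it has no crossing, no contractible circle, and no arc isotopic relative to its endpoints into a boundary arc. A state is \emph{increasing} if, along each boundary arc, all the signs $-$ precede all the signs $+$.

\begin{theorem}[L\^e \cite{Le18}]\label{thm_basis}
The classes $[D,s]$, where $D$ is a simple diagram up to isotopy, with heights increasing along the boundary arcs, and $s$ is an increasing state, form a basis $\mathcal B$ of $\Sk(\bS)$.
\end{theorem}

\subsection{Quantum tori}\label{sec_tori}

Let $E$ be a subgroup of $\ZZ^n$ with a skew-symmetric form $(\cdot,\cdot):E\times E\to\ZZ$. The \emph{quantum torus} $\cT=\cT_\omega(E)$ has basis $(Z^{\bk})_{\bk\in E}$ and product $Z^{\bk}Z^{\bl}=\omega^{-(\bk,\bl)}Z^{\bk+\bl}$. Its center $\cZ$ is spanned by the monomials with exponents in
$$E^0=\{\bk\in E\mid \omega^{2(\bk,\bl)}=1\text{ for all }\bl\in E\}.$$
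Any choice of one monomial in each coset of $E^0$ gives a basis of $\cT$ over $\cZ$.

Order $E$ lexicographically. The \emph{valuation} $\bv(x)$ of a non-zero $x\in\cT$ is the largest exponent occurring in $x$. Leading terms multiply, so $\cT$ is a domain and $\bv(xy)=\bv(x)+\bv(y)$. For a subspace $U\subset\cT$ we write $\bv(U)=\{\bv(x)\mid 0\neq x\in U\}$.

\subsection{The quantum trace}

A \emph{triangulation} $\Delta$ of $\bS$ is a presentation of $\Sigma$ as a union of triangles, the \emph{faces}, with some sides glued in pairs and with vertex set $\cP$. Two sides of one face may be glued together. We number the set $\cE(\Delta)$ of edges, which includes the boundary arcs; the other edges are called \emph{inner}.

Let $K_\Delta\subset\ZZ^{\cE(\Delta)}$ be the group of maps whose sum over the three sides of each face is even. The algebra $\CF(\bS,\Delta)$ is the quantum torus $\cT_\omega(K_\Delta)$ for the Weil--Petersson form, whose expression will play no role. Writing $\bk_\TT$ for the restriction of $\bk$ to the sides of a face $\TT$, one has an embedding
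$$i^\Delta:\CF(\bS,\Delta)\hookrightarrow\bigotimes_\TT\CF(\TT),\qquad Z^{\bk}\mapsto\bigotimes_\TT Z^{\bk_\TT}.$$

A diagram $D$ without crossing is \emph{normal} if it is transverse to the edges and its part $D_\TT$ in each face $\TT$ is a union of corner arcs of $\TT$. A \emph{full state} $\hat s$ assigns a sign to each point where $D$ meets an edge. It defines an element $\bk(\hat s)\in K_\Delta$ by
$$\bk(\hat s)(e)=\sum_{p\in D\cap e}\hat s(p).$$
The same formula defines $\bk(s)$ for any stated diagram $(D,s)$ in a triangle.

\begin{theorem}\label{thm_trace}
Let $\omega\in\CC^*$.
\begin{enumerate}
\item \textup{\cite{BW11,Le18}} For a triangle $\TT$, the algebra $\Sk(\TT)$ is generated by the stated corner arcs. There is an algebra morphism $\Tr_\omega^\TT:\Sk(\TT)\to\CF(\TT)$ which kills the bad arcs and sends any other stated corner arc $(\alpha,s)$ to a non-zero multiple of $Z^{\bk(s)}$.
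\item \textup{\cite{BW11,Le18}} There is an algebra morphism $\Tr_\omega^\Delta:\Sk(\bS)\to\CF(\bS,\Delta)$ such that, for a normal stated diagram $(D,s)$ and any choice of a height order on $D\cap e$ for each inner edge $e$,
\begin{equation}\label{eq_statesum}
i^\Delta\big(\Tr_\omega^\Delta[D,s]\big)=\sum_{\hat s}\ \bigotimes_\TT\Tr_\omega^\TT[D_\TT,\hat s],
\end{equation}
the sum being over the full states which extend $s$.
\item \textup{\cite[Section 7]{CL22}} The kernel of $\Tr_\omega^\Delta$ is the ideal generated by the bad arcs.
\end{enumerate}
\end{theorem}

Using (3), we regard $\Skr(\bS)$ as a subalgebra of $\CF(\bS,\Delta)$.

\section{Valuations on stated skein algebras}\label{sec_valuation}

\begin{definition}\label{def_cone}
A \emph{full cone} in $E$ is a subset
$$\Lambda=\{\bk\in E\mid \ell_1(\bk)\geq0,\dots,\ell_r(\bk)\geq0\},$$
where the $\ell_j:E\to\ZZ$ are linear forms which are all strictly positive at some point $\bk_0\in E$.
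\end{definition}

In this section $(\bS,\Delta)$ is a triangulated punctured surface and $\omega\in\CC^*$ is arbitrary. Our aim is the following statement.

\begin{proposition}\label{prop_cone}
\begin{enumerate}
\item The set $\bv(\Skr(\bS))$ contains a full cone in $K_\Delta$.
\item The algebra $\Sk(\bS)$ is isomorphic to a subalgebra $\cA$ of a quantum torus $\cT_\omega(E)$ such that $\bv(\cA)$ is a well-ordered full cone in $E$.
\end{enumerate}
\end{proposition}

\begin{lemma}\label{lemma_triangle}
Let $(D,s)$ be a stated diagram in a triangle $\TT$, with arbitrary height orders. Then $\Tr_\omega^\TT[D,s]$ is a scalar multiple of $Z^{\bk(s)}$. It is non-zero in each of the following cases:
\begin{enumerate}
\item[(a)] $[D,s]$ is a product of stated corner arcs, none of them bad;
\item[(b)] $D$ is a disjoint union of corner arcs and all the states are $+$.
\end{enumerate}
\end{lemma}

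\begin{proof}
The vector $\bk(s)$ is additive under stacking and is preserved by the relations \eqref{eq_kauffman} and \eqref{eq_boundary}, so it defines a grading of $\Sk(\TT)$. The morphism $\Tr_\omega^\TT$ preserves the degrees of the generators, hence all degrees. This gives the first assertion. Case (a) follows from Theorem \ref{thm_trace}(1).

In case (b), slide the endpoints horizontally until their heights increase along each side. This inserts a braid next to each side. Resolve the crossing of such a braid which is nearest to the side. One smoothing contains a returning arc with states $+,+$, so it vanishes; the other erases the crossing. The braids can thus be erased at the cost of a power of $A$. Hence, up to a power of $A$, the class $[D,s]$ does not depend on the height orders. Placing the components of $D$ at distinct levels, we are in case (a).
\end{proof}

\begin{lemma}\label{lemma_leading}
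Let $(D,s)$ be a normal stated diagram and let $s^+$ be the full state extending $s$ by $+$ on the inner edges. Suppose that, for some height orders on the inner edges, each $(D_\TT,s^+)$ is of type \textup{(a)} or \textup{(b)}. Then $\Tr_\omega^\Delta[D,s]$ is non-zero and has valuation $\bk(s^+)$.
\end{lemma}

\begin{proof}
By \eqref{eq_statesum} and Lemma \ref{lemma_triangle}, we have $\Tr_\omega^\Delta[D,s]=\sum_{\hat s}c_{\hat s}Z^{\bk(\hat s)}$ with $c_{\hat s}\in\CC$ and $c_{s^+}\neq0$. If $\hat s\neq s^+$, then $\bk(\hat s)(e)\leq\bk(s^+)(e)$ for every edge $e$, and one of these inequalities is strict.
\end{proof}

We shall use the classical normal coordinates. Every simple diagram is isotopic to a normal diagram $D$, and the numbers $\bk_D(e)=|D\cap e|$ give a bijection from the isotopy classes of simple diagrams onto
$$\Lambda_\Delta=\{\bk\in K_\Delta\mid \bk(e_1)+\bk(e_2)-\bk(e_3)\geq0\text{ whenever $e_1,e_2,e_3$ are the sides of a face, in any order}\}.$$
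The inverse map draws $\frac12(\bk(e_1)+\bk(e_2)-\bk(e_3))$ corner arcs between $e_1$ and $e_2$. The constant map $2$ satisfies these inequalities strictly, so $\Lambda_\Delta$ is a full cone.

\begin{proof}[Proof of Proposition \ref{prop_cone}]
(1) If $D$ is normal and all its states are $+$, then $\Tr_\omega^\Delta[D,s]$ has valuation $\bk_D$ by Lemma \ref{lemma_leading}. Hence $\Lambda_\Delta\subset\bv(\Skr(\bS))$.

(2) Along each boundary arc $b$, glue a new triangle $\TT_b$ with sides $b,b',b''$. Here $b'$ is the side reached by the corner arc which leaves $b$ turning counterclockwise, so that an arc from $b$ to $b'$ with state $+$ on $b$ is never bad. We get a triangulated surface $(\bS^*,\Delta^*)$, in which all the edges of $\Delta$ are inner; we number these edges first.

Deprived of its vertices and of $b''$, the triangle $\TT_b$ is a collar between $b$ and $b'$. Prolonging tangles horizontally across these collars, and carrying the states from $b$ to $b'$, respects stacking and the defining relations. We obtain an algebra morphism $\Sk(\bS)\to\Sk(\bS^*)$; let $\phi$ be its composite with $\Tr_\omega^{\Delta^*}$. Prolonged diagrams do not meet the edges $b''$, so $\cA=\phi(\Sk(\bS))$ lies in $\cT_\omega(E)$, where
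$$E=\{\bk\in K_{\Delta^*}\mid \bk(b'')=0\text{ for all }b\}.$$

Let $[D,s]\in\mathcal B$, with $D$ normal. The prolonged diagram is normal and meets $\TT_b$ in parallel arcs from $b$ to $b'$. Give these arcs the same height order on $b$ as on $b'$, so that they form a product. For the full state $s^+$, the faces $\TT_b$ are then of type (a) and the faces of $\Delta$ are of type (b). By Lemma \ref{lemma_leading}, $\phi[D,s]$ is non-zero and its valuation $\bk$ is given by
\begin{equation}\label{eq_val}
\bk(e)=\bk_D(e)\quad\text{for }e\in\cE(\Delta),\qquad\qquad\bk(b')=\sum_{p\in D\cap b}s(p).
\end{equation}
An increasing state on $n$ points is determined by its sum, which can be any integer of $[-n,n]$ with the parity of $n$. For $\bk\in E$, the congruence $\bk(b')\equiv\bk(b)\pmod 2$ is exactly the parity condition in the face $\TT_b$. Therefore \eqref{eq_val} is a bijection from $\mathcal B$ onto
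$$\Lambda=\{\bk\in E\mid \bk|_{\cE(\Delta)}\in\Lambda_\Delta\text{ and }-\bk(b)\leq\bk(b')\leq\bk(b)\text{ for all }b\}.$$
Since the images of the basis elements have distinct valuations, $\phi$ is injective and $\bv(\cA)=\Lambda$.

The map equal to $2$ on $\cE(\Delta)$ and to $0$ elsewhere shows that $\Lambda$ is a full cone. The restriction map $\Lambda\to\mathbb N^{\cE(\Delta)}$ is non-decreasing and has finite fibers, and its target is well-ordered. So $\Lambda$ is well-ordered.
\end{proof}

\section{Finite generation over the center}\label{sec_finite}

From now on, $\omega$ is a root of unity of order $N$.

\begin{notations}
Let $\cT=\cT_\omega(E)$ be a quantum torus with center $\cZ$. Since $NE\subset E^0$, the rank $R=[E:E^0]$ of $\cT$ over $\cZ$ is finite. We put $F=Q(\cZ)$ and $\cT_F=\cT\otimes_{\cZ}F\supset\cT$. Let $\pi:\cT\to\cZ$ be the linear map such that $\pi(Z^{\bk})=Z^{\bk}$ if $\bk\in E^0$, and $\pi(Z^{\bk})=0$ otherwise.
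\end{notations}

We recall a standard fact. If a domain is finite over its center, inverting the non-zero central elements turns it into a finite-dimensional central division algebra. Such an algebra remains simple after any field extension, and becomes a matrix algebra over an algebraic closure. In particular $\cT_F\otimes_F\overline F\cong\mathrm{M}_d(\overline F)$, where $d^2=R$.

This section is devoted to the following criterion.

\begin{proposition}\label{prop_finite}
Let $\cA\subset\cT$ be a subalgebra such that $\bv(\cA)$ is a well-ordered full cone. Then $\cA$ is affine almost-Azumaya.
\end{proposition}

\begin{lemma}\label{lemma_subspace}
Let $U\subset V$ be subspaces of $\cT$ such that $\bv(U)=\bv(V)$. If this set is well-ordered, then $U=V$.
\end{lemma}

\begin{proof}
Otherwise, take $x\in V\setminus U$ of least valuation and $y\in U$ with the same leading term. Then $x-y$ lies in $V\setminus U$ and has a smaller valuation.
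\end{proof}

\begin{lemma}\label{lemma_span}
Let $\cA\subset\cT$ be a subalgebra such that $\bv(\cA)$ contains a full cone. Then $\cA$ spans $\cT_F$ over $F$. In particular, the center of $\cA$ is $\cA\cap\cZ$.
\end{lemma}

\begin{proof}
With $\bk_0$ as in Definition \ref{def_cone} and $\bk\in E$, the cone contains $\bk+nN\bk_0$ for large $n$. So it meets every coset of $E^0$, and we can choose $a_1,\dots,a_R\in\cA$ whose valuations lie in distinct cosets. For $z_i\in\cZ$, the non-zero terms of $\sum_i z_ia_i$ have distinct valuations and cannot cancel. The $a_i$ are therefore independent over $F$, and form a basis of $\cT_F$.
\end{proof}

\begin{lemma}\label{lemma_ideal}
Under the same hypothesis, there is a non-zero subspace $I\subset\cA$ such that $aI\subset I$ and $\pi(a)I\subset I$ for all $a\in\cA$.
\end{lemma}

\begin{proof}
Let $I$ be the $\CC$-span of the values of the Capelli polynomial
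$$f(x_1,\dots,x_R;y)=\sum_{\sigma\in\mathfrak S_R}\operatorname{sgn}(\sigma)\,y_0\,x_{\sigma(1)}\,y_1\,x_{\sigma(2)}\cdots y_{R-1}\,x_{\sigma(R)}\,y_R$$
for $x_1,\dots,x_R,y_0,\dots,y_R\in\cA$. Replacing $y_0$ by $ay_0$ shows that $aI\subset I$.

If $I$ were zero, then $f$ would vanish on $\mathrm{M}_d(\overline F)$, by multilinearity and Lemma \ref{lemma_span}. But list the $R$ matrix units $u_{i,j}$ as $x_t=u_{i_t,j_t}$ for $1\leq t\leq R$, and take $y_t=u_{j_t,i_{t+1}}$ for $0\leq t\leq R$, with $j_0=i_{R+1}=1$. Only the identity permutation contributes, and $f=u_{1,1}$. Hence $I\neq0$.

For every $F$-linear endomorphism $L$ of $\cT_F$, we have
\begin{equation}\label{eq_razmyslov}
\sum_{t=1}^R f(x_1,\dots,Lx_t,\dots,x_R;y)=\operatorname{tr}(L)\,f(x_1,\dots,x_R;y).
\end{equation}
Indeed, both sides are $F$-multilinear and alternating in $x_1,\dots,x_R$, and $\dim_F\cT_F=R$. So it suffices to compare them on a basis, where only the diagonal entries of $L$ contribute.

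Left multiplication by $Z^{\bk}$ is a scalar operator if $\bk\in E^0$. Otherwise it permutes the $R$ lines spanned by a monomial basis without fixing any of them. Thus left multiplication by $a$ has trace $R\,\pi(a)$. If $L$ is this operator and $a$ and all the variables lie in $\cA$, the left side of \eqref{eq_razmyslov} lies in $I$. Hence $\pi(a)I\subset I$.
\end{proof}

\begin{lemma}\label{lemma_stable}
If $\Lambda=\bv(\cA)$ is a well-ordered full cone, then $\pi(\cA)\subset\cA$.
\end{lemma}

\begin{proof}
With $I$ as in Lemma \ref{lemma_ideal}, the algebra $\cA'=\{x\in\cT\mid xI\subset I\}$ contains $\cA$ and $\pi(\cA)$. Fix $0\neq c\in I$ and let $0\neq x\in\cA'$. For all $n\geq0$, the element $x^nc$ is non-zero and lies in $I\subset\cA$, so
$$n\,\bv(x)+\bv(c)\in\Lambda.$$
Apply a linear form $\ell_j$ defining $\Lambda$ and let $n$ tend to infinity: we get $\ell_j(\bv(x))\geq0$. Thus $\bv(\cA')=\Lambda$, and $\cA'=\cA$ by Lemma \ref{lemma_subspace}.
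\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_finite}]
By Gordan's lemma, the lattice points of a rational polyhedral cone form a finitely generated monoid. Choose $g_1,\dots,g_m\in\cA$ whose valuations generate the monoid $\bv(\cA)$, and set $z_i=\pi(g_i^N)$. By Lemma \ref{lemma_stable}, $z_i$ is a central element of $\cA$. The leading exponent of $g_i^N$ lies in $NE\subset E^0$, so $z_i\neq0$ and $\bv(z_i)=N\bv(g_i)$. By Euclidean division, every element of $\bv(\cA)$ is the valuation of a product
$$z_1^{n_1}\cdots z_m^{n_m}\,g_1^{r_1}\cdots g_m^{r_m},\qquad n_i\geq0,\quad 0\leq r_i<N.$$
These products span $\cA$ by Lemma \ref{lemma_subspace}. So $\cA$ is generated as an algebra by the $g_i$ and the $z_i$, and as a module over its center by $N^m$ elements. It is prime because it is a domain.
\end{proof}

\section{The rank over the center}\label{sec_rank}

We keep the notations of the previous section.

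\begin{proposition}\label{prop_rank}
Let $\cA\subset\cT$ be an affine almost-Azumaya subalgebra such that $\bv(\cA)$ contains a full cone. Then $\cA$ and $\cT$ have the same PI-degree.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma_span}, the center $\cZ^0$ of $\cA$ lies in $\cZ$, so $F^0=Q(\cZ^0)$ is a subfield of $F$. Multiplication defines a morphism of $F$-algebras
$$(\cA\otimes_{\cZ^0}F^0)\otimes_{F^0}F\longrightarrow\cT_F.$$
It is surjective by Lemma \ref{lemma_span}, and injective because its source is simple. Hence $\dim_{F^0}(\cA\otimes_{\cZ^0}F^0)=R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Suppose that $\bS$ has a triangulation $\Delta$. By Propositions \ref{prop_cone}(2) and \ref{prop_finite}, $\Sk(\bS)$ is affine almost-Azumaya. Both finiteness conditions pass to the quotient $\Skr(\bS)$, which is prime because it lies in the domain $\CF(\bS,\Delta)$. This proves (1), and (2) follows from Propositions \ref{prop_cone}(1) and \ref{prop_rank}.

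For completeness we check (1) when $\bS$ has no triangulation. The connected cases are as follows.
\begin{itemize}
\item For the monogon and for the sphere with at most two punctures, both algebras are $\CC$ or $\CC[X]$.
\item For the bigon, they are $\CC_q[\mathrm{SL}_2]$, with $q=A^2$, and $\CC[X^{\pm1}]$ \cite{CL22}. The former is a domain spanned by the ordered monomials in four generators whose $N$-th powers are central.
\item For a closed surface of positive genus without puncture, the two algebras coincide and are a quotient of the skein algebra of the once-punctured surface. This gives both finiteness conditions, and there are no zero divisors by \cite{PS19}.
\end{itemize}
Finally, disjoint unions correspond to tensor products, and over the algebraically closed field $\CC$ tensor products preserve the three defining conditions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor_main}]
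Write $\cA=\Skr(\bS)$ and $\cT=\CF(\bS,\Delta)$. By Lemma \ref{lemma_span}, the elements of a $\cZ$-basis of $\cT$ are $F$-linear combinations of elements of $\cA$. A common denominator $0\neq\delta\in\cZ$ satisfies $\delta\cT\subset\cZ\cA$. Let $\mathcal V\subset\Specm(\cZ)$ be the set where $\delta\neq0$. On a simple $\cT$-module with central character in $\mathcal V$, the algebras $\cA$ and $\cT$ act by the same set of operators. This proves (1).

The algebra $\cZ^0$ is finitely generated by the Artin--Tate lemma, so the inclusion $\cZ^0\subset\cZ$ defines a dominant morphism of irreducible varieties $\psi:\Specm(\cZ)\to\Specm(\cZ^0)$. By Chevalley's theorem, $\psi(\mathcal V)$ contains a dense open set. Let $\mathcal U$ be its intersection with the open set given by Theorem \ref{thm_FKL}. If a simple $\cA$-module $M$ has central character in $\mathcal U$, write this character as $\psi(\rho)$ with $\rho\in\mathcal V$, and let $V$ be a simple module over the $R$-dimensional algebra $\cT/(\ker\rho)\cT$. By (1), $V$ is a simple $\cA$-module. It has the same central character as $M$, so $M\cong V$.
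\end{proof}

\end{document}
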